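\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Si}{\mathcal S_\infty}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The operator norm of Fourier paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be any Schwartz function with nonzero integral, and let $\Pi_gf=\sum_j(\varphi_j*f)\Delta_jg$. For all $0<p,q<\infty$, we prove that the norm of $\Pi_g$ from $H^p(\R^n)$ to $L^q(\R^n)$ is comparable to the norm of $g$ in a Hardy space, in $BMO$, or in a Lipschitz space, according as $q<p$, $q=p$ or $q>p$. Shaabani proved this for the square function of the terms of $\Pi_g$, under two restrictions on $\varphi$. Under the usual condition on the support of $\hat\varphi$, we obtain the same equivalence in any number of parameters, with either $L^q$ or $\dot H^q$ as the target.
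\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta_j$ ($j\in\Z$) be Littlewood--Paley operators on $\R^n$, and let $\varphi_j=2^{jn}\varphi(2^j\cdot)$ be the dilates of a Schwartz function. The Fourier paraproduct whose symbol is the tempered distribution $g$ is
\[
\Pi_gf=\sum_{j\in\Z}(\varphi_j*f)\,\Delta_jg .
\]
Such operators originate in the work of Coifman and Meyer \cite{CM} and Bony \cite{Bony}, and they account for $T(1)$ in the theorem of David and Journ\'e \cite{DJ}. For $0<p,q<\infty$, the operator $\Pi_g$ maps $H^p$ into $L^q$ when $g$ belongs, modulo polynomials, to
\[
X_{p,q}=\begin{cases}
\dot H^r,\quad \frac1r=\frac1q-\frac1p,& q<p,\\
BMO,& q=p,\\
\dot\Lambda^\alpha,\quad \frac\alpha n=\frac1p-\frac1q,& q>p;
\end{cases}
\]
see \cite{GK,Stein2}. This paper is about the converse.

For dyadic paraproducts the converse was proved by Blasco \cite{Blasco} when $p=q>1$, by H\"anninen, Lorist and Sinko \cite{HLS} when $1<q<p$, and by Shaabani \cite{S1} for all exponents, with a dyadic Hardy space as the target. For Fourier paraproducts, the case $p=q>1$ is in essence the necessity part of the $T(1)$ theorem. The closest general result is \cite[Theorem 4.1]{S1}:
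\begin{equation}\label{old}
\|\mathcal S_g\|_{H^p\to L^q}\simeq\|g\|_{X_{p,q}},\qquad
\mathcal S_gf=\Big(\sum_j|(\varphi_j*f)\Delta_jg|^2\Big)^{1/2},
\end{equation}
provided that $\hat\varphi$ is supported in a small ball and equals $1$ near the origin. As explained there, boundedness of $\mathcal S_g$ is an additional hypothesis. It amounts to the boundedness into $\dot H^q$ of each of the sums obtained by restricting $j$ to a residue class, and so it excludes cancellation between neighbouring terms. Two-parameter results with Hardy space targets, both dyadic and Fourier, appear in \cite{S2}. There the number of parameters is limited by the use of a distributional inequality of Brossard and Merryfield. Other two-parameter dyadic paraproducts are studied in \cite{S3}.

We remove the additional hypothesis and both restrictions on $\varphi$. Theorem \ref{one} states that
\begin{equation}\label{new}
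\|\Pi_g\|_{H^p\to L^q}\simeq\|g\|_{X_{p,q}},\qquad 0<p,q<\infty,
\end{equation}
whenever $\int\varphi\ne0$. Thus the lower bound needs only the target $L^q$, which for $q\le1$ is a weaker requirement than $\dot H^q$. If $\hat\varphi$ has small support, then \eqref{new} also holds with the target $\dot H^q$, and this implies \eqref{old}. Under that support condition, Theorem \ref{multi} proves both equivalences in any number of parameters.

The first step, common to both theorems, is to estimate a single piece $\Delta_jg$ and then to truncate the operator by means of modulations. Neither duality nor Fourier multipliers on the target are used in this step. In one parameter we then test on functions that equal $1$ on a ball and have all moments zero, and recover the maximal function of $g$. The use of random signs here comes from \cite{Hyt,HLS,S1}, and the amplitudes of the test functions are those of \cite{S1}. In several parameters we argue differently. We apply the paraproduct to $w^z$, where $w$ majorizes the square function of $g$. Analyticity in $z$ carries the hypothesis from the line where $w^z\in L^2$ to a line where the target is $L^t$ with $t>1$, and from there to $z=0$, where $\Pi_g1=g$. Complex powers of a weight are familiar from the work of Coifman, Rochberg and Weiss on commutators \cite{CRW}.

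\section{Preliminaries}

\subsection{Notation}
We write $\R^n=\R^{n_1}\times\dots\times\R^{n_d}$, where $d\ge1$ is the number of parameters. For $j\in\Z^d$, put
\[
2^jx=(2^{j_1}x_1,\dots,2^{j_d}x_d),\quad [j]=\sum_in_ij_i,\quad |j|=\max_i|j_i|,\quad \phi_j(x)=2^{[j]}\phi(2^jx).
\]
Let $\D_j$ be the set of dyadic rectangles $2^{-j}(k+[0,1)^n)$, $k\in\Z^n$, and let $\D=\bigcup_j\D_j$. The strong maximal operator, taken over products of cubes, is $M$, and $M_sh=(M|h|^s)^{1/s}$. We use the Fefferman--Stein inequality, by which $M_s$ is bounded on $L^t(\ell^2)$ for $s<\min(t,2)$ and $t<\infty$.

The exponents $0<p,q<\infty$ are fixed. We put $\gamma=1/q-1/p$, and $r=1/\gamma\in(0,\infty]$ when $q\le p$. The integers $L$ and $m$ are large in terms of $n,p,q$, and
\[
\|\phi\|_{(m)}=\max_{|\alpha|\le m}\sup_x(1+|x|)^m|\partial^\alpha\phi(x)|.
\]
Implicit constants never depend on $g$. The space $\Si$ consists of the Schwartz functions whose Fourier transforms vanish to infinite order on $Z=\bigcup_i\{\xi_i=0\}$. A family $(h_j)_{j\in\Z^d}$ is \emph{band-limited} if $\hat h_j$ is supported where $2^{-j_i}|\xi_i|\le C$ for all $i$. It is \emph{annular} if $\hat h_j$ is supported where $C^{-1}\le 2^{-j_i}|\xi_i|\le C$ for all $i$.

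\subsection{Sequence Spaces}
For nonnegative numbers $c=(c_R)_{R\in\D}$ and $0<t<\infty$, set
\[
\|c\|_{Y_t}=\Big\|\Big(\sum_Rc_R^2\one_R\Big)^{1/2}\Big\|_t,\qquad
\|c\|_{Y_\infty}=\sup_{0<|\Omega|<\infty}\Big(\frac1{|\Omega|}\sum_{R\subseteq\Omega}c_R^2|R|\Big)^{1/2}.
\]
A family of functions $(h_j)$ is given the norm of the sequence $c_R=\sup_R|h_j|$, $R\in\D_j$. Let $h_j^*(x)=\sup_y|h_j(y)|(1+|2^j(x-y)|)^{-L}$. For $L$ large in terms of $t$ we have
\begin{equation}\label{star}
\|(h^*_{j+l})_j\|_{Y_t}\lesssim_l\|(h_j)\|_{Y_t},\qquad 0<t\le\infty,\quad l\in\Z^d.
\end{equation}
For $t<\infty$ this follows from $h_j^*\lesssim M_s(\sum_{R\in\D_j}c_R\one_R)$. For $t=\infty$, split the supremum according to the dyadic size $\lambda$ of $1+|2^j(x-y)|$, and use the following consequence of the $L^2$ bound for $M$:
\begin{equation}\label{enlarge}
\Big|\bigcup_{R\subseteq\Omega}\lambda R\Big|\lesssim\lambda^{2n}|\Omega|,\qquad\lambda\ge1.
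\end{equation}
For band-limited families, Peetre's inequality $h_j^*\lesssim M_sh_j$, valid for $L\ge n/s$ \cite{Triebel}, shows that $\|(h_j)\|_{Y_t}\simeq\|(h_j)\|_{L^t(\ell^2)}$ when $t<\infty$.

The next two lemmas are standard. The second is a form of the factorization used by Frazier and Jawerth \cite{FJ} for interpolation.

\begin{lemma}\label{carleson}
For $F\ge0$ and $0<t<\infty$, we have $\|(c_R\inf_RF)\|_{Y_t}\lesssim\|c\|_{Y_\infty}\|F\|_t$.
\end{lemma}
\begin{proof}
Let $\|c\|_{Y_\infty}=1$. The layer cake formula gives $\sum_Rc_R^2|R|\inf_RH\le\int H$ for $H\ge0$. Put $G^2=\sum_Rc_R^2(\inf_RF)^2\one_R$. If $t>2$, then $\int G^2h\le\int F^2Mh$ for $h\ge0$, and we conclude by duality. If $t\le2$, then $\int_{\{F>0\}} G^2F^{t-2}\le\int F^t$, and we conclude by H\"older's inequality.
\end{proof}

\begin{lemma}\label{weights}
Let $0<t<\infty$ and $\|c\|_{Y_t}=1$. Put
\[
\sigma=\Big(\sum_Rc_R^2\one_R\Big)^{1/2},\qquad s=\frac t2,\qquad w=M_s\sigma,\qquad v_R=\Big(\frac1{|R|}\int_R\sigma^s\Big)^{1/s}.
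\]
Then $\|w\|_t\lesssim1$, $v_R\ge c_R$, and
\begin{align}
&v_R\lesssim(1+|2^j(x-y)|)^{n/s}\,w(y),&& x\in R\in\D_j,\quad y\in\R^n,\label{slow}\\
&\|(v_R^\beta c_R)\|_{Y_{t/(1+\beta)}}\lesssim_\beta1,&&\beta>-1.\label{powers}
\end{align}
Here terms with $c_R=0$ are omitted.
\end{lemma}
\begin{proof}
Only \eqref{powers} is not immediate from the definitions and the $L^2$ bound for $M$. For $\beta\ge0$ the function to be estimated is at most $w^\beta\sigma$, and H\"older's inequality applies. For $\beta<0$, the set $E_R=R\cap\{\sigma\le2^{1/s}v_R\}$ has measure at least $|R|/2$. The Fefferman--Stein inequality therefore allows us to replace $\one_R$ by $\one_{E_R}$, and $\sum_Rv_R^{2\beta}c_R^2\one_{E_R}\lesssim\sigma^{2+2\beta}$.
\end{proof}

\subsection{Hardy Spaces}
Fix a Schwartz function $\psi$ such that $\hat\psi$ is supported where $\mathbf a\le|\xi_i|\le\mathbf b$ for all $i$, with $\mathbf a>0$, and such that $\sum_j\hat\psi(2^{-j}\xi)=1$ off $Z$. Let $\Delta_jg=\psi_j*g$ and $Sg=(\sum_j|\Delta_jg|^2)^{1/2}$. We put $\|g\|_{\dot H^t}=\|Sg\|_t$, and write $\|f\|_{H^t}$ for this quantity when $f\in\Si$. Further, let
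\[
\|g\|_{BMO}=\|(\Delta_jg)\|_{Y_\infty},\qquad
\|g\|_{\dot\Lambda}=\sup_j2^{-\gamma[j]}\|\Delta_jg\|_\infty\quad(\gamma<0).
\]
The space $X=X_{p,q}$ is $\dot H^r$, $BMO$ or $\dot\Lambda$ according as $q<p$, $q=p$ or $q>p$. For $d=1$ these are the classical spaces modulo polynomials \cite{FJ,Triebel}. For $d\ge2$, $BMO$ is the product space of Chang and Fefferman \cite{CF}, in the form used in \cite{S2}. Note that $\|g\|_X\simeq\|(\Delta_jg)\|_{Y_r}$ when $q\le p$.

For $1<t<\infty$, we have $\|Sf\|_t\simeq\|f\|_t$ on $L^t$. By \eqref{star} and Peetre's inequality,
\begin{equation}\label{annular}
\Big\|\sum_jh_j\Big\|_{\dot H^t}\lesssim\|(h_j)\|_{Y_t}\quad\text{for annular }(h_j),
\end{equation}
and $\|(\phi_j*g)\|_{Y_t}\lesssim_\phi\|g\|_{\dot H^t}$ for $\phi\in\Si$. The grand maximal function is
\[
\M f=\sup_j\sup_{\|\phi\|_{(m)}\le1}|\phi_j*f|.
\]
When $d=1$, $g\in H^t(\R^n)$, and $\Phi$ is a Schwartz function of integral $1$, it is known that for large $m$
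\begin{equation}\label{radial}
\|Sg\|_t\simeq\|\M g\|_t\simeq\Big\|\sup_{k\in\Z}|\Phi_k*g|\Big\|_t;
\end{equation}
see \cite{FS}, and \cite{Bownik} for the restriction to dyadic scales. For general $d$ we need only the easier half of the Gundy--Stein theorem \cite{GS}, whose proof we recall.

\begin{lemma}\label{product}
Let $0<t<\infty$.

\emph{(a)} A continuous linear operator on $\Si(\R^{n_i})$ that is bounded in the norm of $H^t(\R^{n_i})$ is bounded in $H^t$ when it acts in the variable $x_i$.

\emph{(b)} If $m$ is large, then $\|f\|_t\lesssim\|\M f\|_t\lesssim\|f\|_{H^t}$ for $f\in\Si$.
\end{lemma}
\begin{proof}
We may take $\psi$ to be a tensor product. Write $x=(x_1,x')$ and $j=(j_1,j')$. By the Khintchine--Kahane inequality,
\[
\|f\|_{H^t}^t\simeq\mathbb E\int\Big\|\sum_{j'}\pm\Delta_{j'}f(\cdot,x')\Big\|_{H^t(\R^{n_1})}^t\,dx'.
\]
This gives (a) and, by induction on $d$, the inequality $\|f\|_t\lesssim\|f\|_{H^t}$.

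By (a), we may split $f$ with smooth homogeneous multipliers. After a linear change of coordinates in each $\R^{n_i}$, we may then assume that $\hat f$ is supported in $[0,\infty)^n$. Now $f$ extends holomorphically to the product of $n$ upper half-planes, and $|f|^s$ is majorized by its Poisson integral for every $s>0$. Let $e=(1,\dots,1)$, and let $M'$ be the composition of the $n$ one-dimensional maximal operators. Then
\[
|f(y+i2^{-j}e)|^s\lesssim(1+|2^j(x-y)|)^{2n}M'(|f|^s)(x).
\]
If $\hat\phi$ is supported in the unit ball, then $\phi_j*f=\eta_j*f(\cdot+i2^{-j}e)$ with $\hat\eta(\xi)=\hat\phi(\xi)\exp(2\pi e\cdot\xi)$. Hence $|\phi_j*f|^s\lesssim M'(|f|^s)$. A general $\phi$ is a geometrically convergent sum of dilates of such functions. Taking $s<t$ proves (b).
\end{proof}

\subsection{Fourier Paraproducts}
Let $\varphi$ be a Schwartz function and $g$ a tempered distribution. For $f\in\Si$, put
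\[
\Pi_gf=\sum_{j\in\Z^d}u_j,\qquad u_j=(\varphi_j*f)\Delta_jg.
\]
The number $\hat u_j(\xi)$ is the value of $g$ at $\psi_j(-\cdot)*(e^{-2\pi i\xi\cdot}\,\varphi_j*f)$. Each Schwartz seminorm of this function is at most $C2^{-|j|}(1+|\xi|)^C$: the decay comes from the moments of $f$ for negative $j_i$, and from those of $\psi$ for positive $j_i$. The same applies to derivatives in $\xi$. So the series converges in $\mathcal S'$, and the Fourier transform of its sum is smooth and of polynomial growth. In particular, $\Pi_gf$ is the sum of its Littlewood--Paley series, whose partial sums lie in $\Si$.

We say that $\varphi$ satisfies the \emph{support condition} if, for some $\mathbf a'<\mathbf a$,
\begin{equation}\label{supp}
\operatorname{supp}\hat\varphi\subseteq\{\xi:|\xi_i|\le\mathbf a'\text{ for all }i\}.
\end{equation}
In that case $(u_j)$ is annular.

Since $\Pi_gf$ need not be a function, we must specify its $L^q$ norm. For a distribution $u$, let
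\[
|u|_*(x)=c\,\limsup_{k\to+\infty}\ \sup\big\{|\phi_{(k,\dots,k)}*u(x)|:\phi\in C_c^\infty(B(0,1)),\ \|\phi\|_{(m)}\le1\big\},
\]
with $c$ chosen so that $|1|_*=1$, and put $\|u\|_{L^q}=\||u|_*\|_q$. The map $u\mapsto|u|_*$ is sublinear and local, and it is unchanged when $u$ is multiplied by a character $e^{2\pi i\xi\cdot x}$. If $u$ is locally integrable, then $|u|_*=|u|$ at its Lebesgue points, so we recover the usual $L^q$ norm. Since $|u|_*\lesssim\M u$, Lemma \ref{product} and Fatou's lemma give
\begin{equation}\label{LH}
\|\Pi_gf\|_{L^q}\lesssim\|\Pi_gf\|_{\dot H^q}.
\end{equation}
All operator norms are computed on $\Si$, and they may be infinite.

The upper bounds below are known in substance \cite{GK,Stein2,S1,S2}. We prove them in the form we need.

\begin{proposition}\label{upper}
Under \eqref{supp}, we have $\|\Pi_g\|_{H^p\to\dot H^q}\lesssim\|g\|_X$. If $d=1$ or $q>p$, then $\|\Pi_g\|_{H^p\to L^q}\lesssim\|g\|_X$ for every $\varphi$.
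\end{proposition}
\begin{proof}
Let $q>p$ and $s<\min(p,1)$. We have $|\varphi_j*f(x)|\lesssim\M f(y)$ when $|2^j(x-y)|\le1$. Averaging in $y$ and summing in $j$, we get
\[
\Big(\sum_j|u_j(x)|\Big)^s\lesssim\|g\|_X^s\int\prod_i|x_i-y_i|^{-n_i(1+\gamma s)}\M f(y)^s\,dy.
\]
The Hardy--Littlewood--Sobolev inequality, applied in each variable with the help of Minkowski's inequality, gives $\|\sum_j|u_j|\|_q\lesssim\|g\|_X\|f\|_{H^p}$. Both claims follow in this case.

Let $q\le p$, and suppose that $\A_jf=(\kappa^{(j)})_j*f$ with $\|\kappa^{(j)}\|_{(m)}\lesssim1$. Then $\sup_R|\A_jf|\lesssim\inf_R\M f$ for $R\in\D_j$. By H\"older's inequality or Lemma \ref{carleson}, any family $(g_j)$ satisfies
\begin{equation}\label{basic}
\|(g_j\A_jf)\|_{Y_q}\lesssim\|f\|_{H^p}\|(g_j)\|_{Y_r}.
\end{equation}
With \eqref{annular}, this proves the first claim.

For $d=1$, write $\varphi=\varphi'+\varphi''$, where $\varphi'$ satisfies \eqref{supp} and $\varphi''\in\Si$. The series formed with $\varphi''$ converges locally uniformly. It is bounded by $\sum_Rc_Rc_R'\one_R$, where $\|c\|_{Y_p}\lesssim\|f\|_{H^p}$ and $\|c'\|_{Y_r}\lesssim\|g\|_X$. If $r<\infty$, use the Cauchy--Schwarz and H\"older inequalities. If $r=\infty$, normalize $c$, apply Lemma \ref{weights} to it, and write $c_Rc_R'=(v_R^{-1/2}c_R)(v_R^{1/2}c_R')$. The two factors are bounded in $Y_{2p}$, by \eqref{powers} and by Lemma \ref{carleson} with $F=w^{1/2}$, respectively.
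\end{proof}

\section{One-parameter Fourier paraproducts}

This section is devoted to the following theorem.

\begin{theorem}\label{one}
Let $d=1$, let $\varphi$ be a Schwartz function with $\int\varphi\ne0$, and let $0<p,q<\infty$. For every tempered distribution $g$,
\begin{align}
\|\Pi_g\|_{H^p\to L^q}&\simeq\|g\|_{\dot\Lambda^\alpha},&& q>p,\quad \alpha=n(1/p-1/q),\tag{I}\\
\|\Pi_g\|_{H^p\to L^p}&\simeq\|g\|_{BMO},\tag{II}\\
\|\Pi_g\|_{H^p\to L^q}&\simeq\|g\|_{\dot H^r},&& q<p,\quad 1/r=1/q-1/p.\tag{III}
\end{align}
If $\varphi$ satisfies \eqref{supp}, the same equivalences hold with $\dot H^q$ in place of $L^q$.
\end{theorem}

By Proposition \ref{upper} and \eqref{LH}, only the lower bounds for the target $L^q$ remain. From now on we assume that
\[
\int\varphi=1,\qquad A=\|\Pi_g\|_{H^p\to L^q}<\infty.
\]
We begin with three lemmas, which hold for every $d$ and do not require \eqref{supp}.

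\begin{lemma}\label{signs}
For every finite family $f_\nu\in\Si$,
\[
\big\|\max_\nu|\Pi_gf_\nu|_*\big\|_q\lesssim A\max_{\epsilon_\nu=\pm1}\Big\|\sum_\nu\epsilon_\nu f_\nu\Big\|_{H^p}.
\]
\end{lemma}
\begin{proof}
Let $f_\epsilon=\sum_\nu\epsilon_\nu f_\nu$. If $\epsilon'$ differs from $\epsilon$ only at $\nu$, then $2|\Pi_gf_\nu|_*\le|\Pi_gf_\epsilon|_*+|\Pi_gf_{\epsilon'}|_*$. Hence $\max_\nu|\Pi_gf_\nu|_*^q\le2\,\mathbb E|\Pi_gf_\epsilon|_*^q$ at every point. Now integrate.
\end{proof}

Our test functions are built from $\theta^i\in\Si(\R^{n_i})$ with $\theta^i=1$ on $B(0,4)$. To construct them, take a rapidly decreasing function $\eta$ on $[1,\infty)$ with $\int\eta=1$ and $\int\lambda^k\eta(\lambda)\,d\lambda=0$ for all $k\ge1$ \cite[Chapter VI, \S3.2]{Stein1}. Take $\rho\in C_c^\infty(B(0,5))$ equal to $1$ on $B(0,4)$, and a unit vector $e$. Then set
\[
\theta^i=\rho-\int_1^\infty\rho(\cdot-10\lambda e)\eta(\lambda)\,d\lambda.
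\]

The next lemma treats one scale at a time. The weighted supremum in its proof is a device of Str\"omberg and Torchinsky \cite{ST}.

\begin{lemma}\label{single}
For every $k\in\Z^d$ we have $\|\Delta_kg\|_\infty\lesssim A2^{\gamma[k]}$. If $q\le p$, then also $\|\Delta_kg\|_r\lesssim A$.
\end{lemma}
\begin{proof}
Let $\vartheta(x)=\prod_i(\theta^i(x_i)-\theta^i(2x_i))$, and put $\lambda_j(u)=\varphi_j*\vartheta(u)$ for $|u|\le1$. The function $\vartheta$ lies in $\Si$ and vanishes whenever some $|x_i|\le2$. Consequently $\lambda_j$ and $\nabla\lambda_j$ decay faster than any power of $2^{-|j|}$. By telescoping, $\sum_j\lambda_j(0)=\int\varphi=1$. Thus
\[
\Psi^u=\sum_j\lambda_j(u)\psi_j(\cdot+u)
\]
lies in $\Si$ and is Lipschitz in $u$ in every Schwartz seminorm. Moreover, $\Psi=\Psi^0$ satisfies $\sum_l\hat\Psi(2^{-l}\xi)=1$ off $Z$.

For $P=(k,y)\in\Z^d\times\R^n$, put $\vartheta_P(x)=\vartheta(2^k(x-y))$ and $O_P=\{x:|2^k(x-y)|<1\}$. The series for $\Pi_g\vartheta_P$ converges uniformly on $O_P$, and
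\begin{equation}\label{local}
\Pi_g\vartheta_P(y+2^{-k}u)=\Psi^u_k*g(y),\qquad|u|<1.
\end{equation}
Define
\[
\tau(P)=2^{[k]/p}\|\Pi_g\vartheta_P\|_{L^q(O_P)},\qquad \alpha(P)=2^{-\gamma[k]}|\Psi_k*g(y)|,
\]
and note that $\tau(P)\lesssim A$. For $P'=(k',y')$, let $D(P,P')=2^{|k-k'|}+|2^k(y-y')|$. One checks that $D(P,P'')\le D(P,P')D(P',P'')$. Since $g$ is tempered,
\[
\alpha_J(P)=\sup_{P'}\alpha(P')D(P,P')^{-J}
\]
is finite if $J$ is large enough in terms of $g$. We claim that, whenever it is finite,
\begin{equation}\label{claim}
2^{-\gamma[k]}|\Delta_kg(y)|\lesssim_J\alpha_J(P)\lesssim_J\sup_{P'}\tau(P')D(P,P')^{-J}.
\end{equation}

The function $\sum_l|\hat\Psi(2^{-l}\xi)|^2$ is smooth and positive off $Z$, and it is invariant under dyadic dilations. Dividing $\overline{\hat\Psi}$ by it defines $\hat\zeta$ with $\zeta\in\Si$. Every $\phi\in\Si$ then satisfies $\phi=\sum_l\phi*\zeta_l*\Psi_l$ in $\mathcal S$. Therefore
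\begin{equation}\label{repro}
2^{-\gamma[k]}|\phi_k*g(y)|\le\alpha_J(P)\sum_l2^{\gamma[l]}\int|\phi*\zeta_l(x)|(2^{|l|}+|x|)^J\,dx,
\end{equation}
and the last sum is a continuous seminorm on $\Si$. Taking $\phi=\psi$ gives the first half of \eqref{claim}.

For the second half, choose $P'$ with $\alpha(P')D(P,P')^{-J}\ge\alpha_J(P)/2$. Then
\[
\alpha_J(P')\le D(P,P')^J\alpha_J(P)\le2\alpha(P').
\]
Apply \eqref{repro} at $P'$ to $\phi=\Psi^u-\Psi$. It shows that $|\Psi^u_{k'}*g(y')|\ge\frac12|\Psi_{k'}*g(y')|$ for $|u|$ below a positive constant depending on $J$. By \eqref{local}, $\tau(P')\gtrsim_J\alpha(P')$, and \eqref{claim} follows.

In particular, $\alpha$ is bounded. So \eqref{claim} holds for every $J>0$, and we may fix $J$ independently of $g$. This proves the first assertion, and the second when $q=p$.

Let $q<p$, and fix $j$. Choose points $y_R\in R$ for finitely many $R\in\D_j$, and put
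\[
t_R=\tau(j,y_R),\qquad f_R=t_R^{r/p}2^{[j]/p}\vartheta_{(j,y_R)}.
\]
Then $\|\sum\pm f_R\|_{H^p}^p\lesssim\sum t_R^r$. For $p\le1$ this is subadditivity, and for $p>1$ it follows from the decay of $\vartheta$. The sets $O_{(j,y_R)}$ have bounded overlap, and $q+qr/p=r$. So Lemma \ref{signs} gives $\sum t_R^r\lesssim A^q(\sum t_R^r)^{q/p}$. It follows that
\[
\sum_{R\in\D_j}\sup_{y\in R}\tau(j,y)^r\lesssim A^r .
\]
Finally, take $Jr>n$ and raise \eqref{claim} to the power $r$. Bound the supremum by a sum over $j$ and $R\in\D_j$, and integrate in $y$. We obtain
\[
\|\Delta_kg\|_r^r\lesssim\sum_j2^{(n-Jr)|k-j|}A^r\lesssim A^r.\qedhere
\]
\end{proof}

The third lemma shows that the operator may be truncated.

\begin{lemma}\label{trunc}
Let $q\le p$ and $N\ge0$. There are Schwartz functions $\varphi^{(j)}$ with
\begin{equation}\label{profiles}
\|\varphi^{(j)}-\varphi\|_{(m)}\lesssim2^{|j|-N}\quad(|j|\le N),\qquad
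\|\varphi^{(j)}\|_{(m)}\lesssim2^{N-|j|}\quad(|j|>N),
\end{equation}
such that $T_Nf=\sum_j((\varphi^{(j)})_j*f)\Delta_jg$ converges uniformly for $f\in\Si$, and $\|T_N\|_{H^p\to L^q}\lesssim A$. The constants do not depend on $N$. If $\varphi$ satisfies \eqref{supp}, so does each $\varphi^{(j)}$.
\end{lemma}
\begin{proof}
Fix an integer $K\ge m+n\gamma+1$. In the variable $\xi_i$, choose a smooth $\chi$ that is supported in $|\xi_i|\le1$ and equals $1$ for $|\xi_i|\le\frac12$. Choose also a vector $\omega\in\R^{n_i}$ of length $2$. For $k\in\Z$, let $e_k(x)=\exp(2\pi i2^k\omega\cdot x_i)$, and let $Q_k$ be the multiplier with symbol $\chi(2^{-k}\xi_i)$. Given an operator $T$, define
\[
(W_k^iT)f=\sum_{\nu=0}^K(-1)^\nu\binom K\nu e_k^{-\nu}\,T(e_k^\nu Q_kf).
\]
The maps $f\mapsto e_k^\nu Q_kf$ are bounded on $H^p(\R^{n_i})$, uniformly in $k$. For $\nu=0$ this is the multiplier theorem. For $\nu\ge1$ the spectrum of the image lies in one annulus, so its norm is comparable to $\|Q_kf\|_p$. By Lemma \ref{product}(a), $W_k^i$ increases the norm from $H^p$ to $L^q$ by at most a constant factor. Hence
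\[
T_N=\prod_{i=1}^d(W_N^i-W_{-N}^i)\,\Pi_g
\]
has norm $\lesssim A$. Its $j$-th term is as stated, with $\varphi^{(j)}=\prod_i(V^i_{j_i-N}-V^i_{j_i+N})\varphi$, where
\[
\widehat{V_l^i\phi}(\xi)=\chi(2^l\xi_i)\sum_{\nu=0}^K(-1)^\nu\binom K\nu\hat\phi(\xi+\nu2^{-l}\omega).
\]

On the support of $\chi(2^l\xi_i)$, we have $|\xi_i+\nu2^{-l}\omega|\ge2^{-l}\ge|\xi_i|$ for $\nu\ge1$. Thus \eqref{supp} is preserved. For $l\le0$, the same inequality and the rapid decay of $\hat\varphi$ show that $V_l^i-I$ gains any power of $2^l$. For $l>0$, the difference of order $K$ gains $2^{-lK}$, while $m$ derivatives of $\chi(2^l\xi_i)$ cost at most $2^{lm}$. Applying these estimates in each variable gives \eqref{profiles}, with the stronger bound $2^{(K-m)(N-|j|)}$ for $|j|>N$. Since $\|\Delta_jg\|_\infty\lesssim A2^{n\gamma|j|}$, the series converges uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
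Part (I) is contained in Lemma \ref{single}, so let $q\le p$. Put $g^N=\sum_{|j|\le N}\Delta_jg$. Then $\Delta_jg^N=\Delta_jg$ for $|j|\le N-C$, and $\Delta_jg^N=0$ for $|j|>N+C$. By Lemma \ref{single} and Peetre's inequality, $\|\Delta_jg^N\|_r\lesssim A$ for every $j$. In view of \eqref{profiles}, the $j$-th terms of $T_N$ and $\Pi_{g^N}$ differ by an operator of norm $\lesssim2^{-||j|-N|}A$. Hence $\|\Pi_{g^N}\|_{H^p\to L^q}\lesssim A$.

It suffices to prove that $\|g^N\|_X\lesssim A$ and to let $N\to\infty$. We may therefore assume that $g\in L^r\cap L^\infty$, and that $\hat g$ has compact support away from the origin.

Let $\theta=\theta^1$. For a ball $B=B(y,2^{-k})$, put $\theta_B(x)=\theta(2^k(x-y))$. For $|u|\le1$, define $\Phi^u$ by
\[
\widehat{\Phi^u}(\xi)=e^{2\pi iu\cdot\xi}\Big(1-\sum_j(\varphi_j*\theta)(u)\,\hat\psi(2^{-j}\xi)\Big).
\]
The coefficient $\varphi_j*\theta(u)$ tends to $0$ as $j\to-\infty$, and to $1$ as $j\to+\infty$. In both cases the error and its gradient decay faster than any power of $2^{-|j|}$. So $\Phi^u$ is a Schwartz function of integral $1$, and it is Lipschitz in $u$ in every seminorm. The basic identity is
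\begin{equation}\label{identity}
\Pi_g\theta_B(x)=g(x)-\Phi_k^u*g(y),\qquad x=y+2^{-k}u\in B.
\end{equation}

\smallskip\noindent\textbf{Case (II).}
The functions $\Phi^u-\Phi^0$ have integral zero and are bounded in $\mathcal S$. Hence $|(\Phi^u-\Phi^0)_k*g|\lesssim\sup_j\|\Delta_jg\|_\infty\lesssim A$. Since $\|\theta_B\|_{H^p}\simeq|B|^{1/p}$, the identity \eqref{identity} gives
\[
\|g-\Phi_k^0*g(y)\|_{L^p(B)}\lesssim A|B|^{1/p}.
\]
Mean oscillations of any order $p>0$ characterize $BMO$ \cite{Stromberg}, so $\|g\|_{BMO}\lesssim A$.

\smallskip\noindent\textbf{Case (III).}
Normalize $\|g\|_{\dot H^r}=1$; we must show that $A\gtrsim1$. Let $G=\M g$ and $G_0=\sup_k|\Phi_k^0*g|$. By \eqref{radial}, both have $L^r$ norm comparable to $1$. There is a constant $C_1\ge1$ such that, for $|u|\le1$ and $|x-y|\le2^{-k}$,
\begin{equation}\label{C1}
|\Phi^u_k*g(y)|\le C_1G(x),\qquad|(\Phi^u-\Phi^0)_k*g(y)|\le C_1|u|G(y).
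\end{equation}
For $l\in\Z$ and a large constant $C_2\ge1$, put
\[
E_l=\{2^l<G_0\le2^{l+1},\ G\le C_22^l\},\qquad\Omega_l=\{G>2^{l-2}/C_1\}.
\]
As in \cite{FS}, the set $\{G>C_2G_0/2\}$ carries at most half of $\int G_0^r$ once $C_2$ is large. Thus
\begin{equation}\label{levels}
\sum_l2^{lr}|E_l|\gtrsim1,\qquad\sum_l2^{lr}|\Omega_l|\lesssim1.
\end{equation}

Put $\varepsilon=(2C_1C_2)^{-1}$. For $y\in E_l$, choose $k$ with $|\Phi^0_k*g(y)|>2^l$, and let $B_y=B(y,2^{-k})$. By \eqref{identity} and \eqref{C1}, we have $B_y\subseteq\Omega_l$ and
\begin{equation}\label{big}
|g-\Pi_g\theta_{B_y}|>2^{l-1}\quad\text{on }\varepsilon B_y.
\end{equation}
Select finitely many disjoint balls $B_y$ of total measure $\gtrsim|E_l|$, and let $F_l$ be the union of the corresponding balls $\varepsilon B_y$. Then $|F_l|\gtrsim|E_l|$, and $F_l$ is covered by finitely many Whitney cubes $Q$ of the open set $\Omega_l$. Each $Q$ lies in a ball $B_Q$ of dyadic radius whose centre is outside $\Omega_l$ and whose measure is comparable to $|Q|$. Again by \eqref{identity} and \eqref{C1},
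\begin{equation}\label{small}
|g-\Pi_g\theta_{B_Q}|\le2^{l-2}\quad\text{on }B_Q.
\end{equation}
Let $\mathcal B_l$ consist of the selected balls $B_y$ and the balls $B_Q$. Comparing \eqref{big} with \eqref{small}, we find that
\begin{equation}\label{either}
\max_{B\in\mathcal B_l}|\Pi_g\theta_B|>2^{l-3}\quad\text{on }F_l.
\end{equation}

Consider the functions $2^{lr/p}\theta_B$, where $B\in\mathcal B_l$ and $|l|\le l_0$. We claim that every signed sum of them has $H^p$ norm $\lesssim1$. For $p\le1$ this follows from subadditivity and \eqref{levels}. For $p>1$, let $B'$ be $B_y$ or $Q$, according as $B$ is $B_y$ or $B_Q$. Then $|\theta_B|\lesssim(M\one_{B'})^2$ and $\sum_{B\in\mathcal B_l}\one_{B'}\le2\cdot\one_{\Omega_l}$. The Fefferman--Stein inequality in $L^{2p}(\ell^2)$ bounds the $L^p$ norm of the sum by a constant times
\[
\Big\|\sum_l2^{lr/p}\one_{\Omega_l}\Big\|_p\lesssim\|G^{r/p}\|_p\lesssim1.
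\]
This proves the claim.

By Lemma \ref{signs}, the function $H=\max_{l,B}2^{lr/p}|\Pi_g\theta_B|$ satisfies $\|H\|_q\lesssim A$. Since $1+r/p=r/q$, \eqref{either} gives $H>2^{lr/q-3}$ on $F_l$. Therefore
\[
\sum_{|l|\le l_0}2^{lr}|E_l|\lesssim\sum_l2^{lr}|\{H>2^{lr/q-3}\}|\lesssim\|H\|_q^q\lesssim A^q.
\]
Letting $l_0\to\infty$ and using \eqref{levels}, we obtain $A\gtrsim1$.
\end{proof}

\begin{remark}
The hypothesis $\int\varphi\ne0$ cannot be dropped. If $\varphi\in\Si$ satisfies \eqref{supp} and $q<p$, then \eqref{annular} and H\"older's inequality bound the norm of $\Pi_g$ by $C\|\sup_j|\Delta_jg|\|_r$. Take $g(x)=h(x)\sum_{l=1}^N\exp(2\pi i2^{Cl}e\cdot x)$, where $e$ is a unit vector, $C$ is large, and $h\ne0$ is a Schwartz function with spectrum in the unit ball. Then this bound is $O(1)$, whereas $\|g\|_{\dot H^r}\gtrsim\sqrt N$.
\end{remark}

\section{Multi-parameter Fourier paraproducts}

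We now allow any number of parameters.

\begin{theorem}\label{multi}
Let $d\ge1$, and let $\varphi$ be a Schwartz function that satisfies \eqref{supp} and $\int\varphi\ne0$. For all $0<p,q<\infty$ and every tempered distribution $g$,
\[
\|\Pi_g\|_{H^p\to L^q}\simeq\|\Pi_g\|_{H^p\to\dot H^q}\simeq\|g\|_{X_{p,q}}.
\]
\end{theorem}

We deduce the theorem from a statement about finite sums.

\begin{proposition}\label{finite}
Let $q\le p$, and let $Uf=\sum_jg_j\A_jf$ be a finite sum. Assume that the family $(g_j)$ is in $L^r$, with $\hat g_j$ supported in the support of $\hat\psi_j$. Assume also that $\A_jf=(\kappa^{(j)})_j*f$, where the Schwartz functions $\kappa^{(j)}$ satisfy \eqref{supp} and $\|\kappa^{(j)}\|_{(m)}\lesssim1$. Then, for every $\varepsilon>0$,
\[
\|U1\|_X\le C_\varepsilon\|U\|_{H^p\to L^q}+\varepsilon\|(g_j)\|_{Y_r},
\]
with $C_\varepsilon$ independent of the number of terms.
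\end{proposition}

\begin{proof}[Proof of Theorem \ref{multi}]
By Proposition \ref{upper} and \eqref{LH}, it suffices to show that $\|g\|_X\lesssim A$. For $q>p$ this is Lemma \ref{single}, so let $q\le p$. Put
\[
b_N=\|(\Delta_jg)_{|j|\le N}\|_{Y_r},\qquad\tilde b_N=\sup_{l\ge0}2^{-l/2}b_{N+l}.
\]
By Lemma \ref{single}, $b_N\lesssim(1+N)^CA$, so $\tilde b_N$ is finite. Note that $\tilde b_{N+l}\le2^{l/2}\tilde b_N$ for $l\ge0$.

For $|j|>N$, the $j$-th term of $T_N$ has norm $\lesssim2^{N-|j|}A$. So for a sufficiently large $N'\ge N$, the sum $U$ of the terms with $|j|\le N'$ has norm $\lesssim A$. It has the form required in Proposition \ref{finite}, with
\[
g_j=2^{-(|j|-N)_+}\Delta_jg,\qquad\kappa^{(j)}=2^{(|j|-N)_+}\varphi^{(j)},\qquad\|(g_j)\|_{Y_r}\lesssim\tilde b_N.
\]
Moreover, $U1=\sum_{|j|\le N'}\mu_j\Delta_jg$, where $\mu_j=\int\varphi^{(j)}=1+O(2^{|j|-N})$ for $|j|\le N$. If $h$ is a large integer and $|k|\le N-h$, it follows that
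\[
|\Delta_kg-\Delta_kU1|\lesssim2^{-h}\sum_{|j-k|\le C}(\Delta_jg)^*.
\]
By \eqref{star} and Proposition \ref{finite} with $\varepsilon=2^{-h}$,
\[
b_{N-h}\le C_hA+C2^{-h}\tilde b_N\le C_hA+C2^{-h/2}\tilde b_{N-h},
\]
where $C$ does not depend on $h$. Fix $h$ so that $C2^{-h/2}\le\frac12$. Then $b_N\le C_hA+\frac12\tilde b_N$ for every $N\ge0$, and therefore $\tilde b_N\le C_hA+\frac12\tilde b_N$. Thus $b_N\le2C_hA$, and we let $N\to\infty$.
\end{proof}

The proof of Proposition \ref{finite} uses the three lines theorem in a form that allows exponents below $1$, which goes back to Calder\'on and Zygmund \cite{CZ}.

\begin{lemma}\label{lines}
Let $F(z,x)$ be measurable, with values in a finite-dimensional Hilbert space. Suppose that, for each $x$, it is bounded and analytic on the strip $\beta_0\le\re z\le\beta_1$. Let $1/t(\beta)$ be affine and positive on $[\beta_0,\beta_1]$, and put $N(\beta)=\sup_{\re z=\beta}\|F(z,\cdot)\|_{t(\beta)}$. Then
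\[
N((1-\delta)\beta_0+\delta\beta_1)\le N(\beta_0)^{1-\delta}N(\beta_1)^\delta,\qquad0<\delta<1.
\]
\end{lemma}
\begin{proof}
Let $z$ lie on the intermediate line. Its harmonic measure is $(1-\delta)\mu_0+\delta\mu_1$, where $\mu_0,\mu_1$ are probability measures on the two boundary lines. Write $t_i=t(\beta_i)$. Since $\log|F(\cdot,x)|$ is subharmonic and bounded above, Jensen's inequality gives
\[
|F(z,x)|\le\Big(\int|F(\cdot,x)|^{t_0}d\mu_0\Big)^{(1-\delta)/t_0}\Big(\int|F(\cdot,x)|^{t_1}d\mu_1\Big)^{\delta/t_1}.
\]
Apply H\"older's inequality in $x$, and then Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Normalize $\|(g_j)\|_{Y_r}=1$, and write $A_0=\|U\|_{H^p\to L^q}$. The $g_j$ are bounded, being band-limited and in $L^r$. The family $(g_j\A_jf)$ is annular for every tempered $f$. By \eqref{basic}, \eqref{annular} and Lemma \ref{product}, $U$ maps $H^t$ to $L^{t'}$ with norm $\lesssim1$, where $1/t'=1/t+1/r$, for each of $t=p,1,4$. Below, $\delta_1,\delta_2,\delta_3\in(0,1]$ depend only on $p$ and $q$.

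\smallskip\noindent\textbf{Reduction to $p=2$.}
We claim that
\begin{equation}\label{two}
\|Uf\|_{q_2}\lesssim A_0^{\delta_1}\|f\|_2,\qquad f\in L^2,\quad\frac1{q_2}=\frac12+\frac1r.
\end{equation}
By density and Fatou's lemma, we may assume that $f\in\Si$ has only finitely many nonzero pieces $\Delta_jf$. We may also assume that $p\ne2$ and $\|(\Delta_jf)\|_{Y_2}=1$. Apply Lemma \ref{weights} with $t=2$ and $c_R=\sup_R|\Delta_jf|$. Choose a Schwartz function $\tilde\psi$ whose Fourier transform is compactly supported off $Z$ and equals $1$ on the support of $\hat\psi$. For $\re z>-1$, put
\[
f_z=\sum_j\tilde\psi_j*\Big(\sum_{R\in\D_j}v_R^z\one_R\,\Delta_jf\Big).
\]
The numbers $v_R$ are bounded and $v_R\ge c_R$, so the functions in parentheses decrease rapidly. Thus $f_z\in\Si$, and $Uf_z(x)$ is analytic in $z$ and bounded on closed strips. Also $f_0=f$.

By \eqref{annular}, \eqref{star} and \eqref{powers}, we have $\|f_z\|_{H^t}\lesssim1$ for $t=2/(1+\re z)$. Apply Lemma \ref{lines} to $Uf_z$. On the line $\re z=2/p-1$ the bound is $CA_0$. For the second line take $\re z=-\frac12$ if $p<2$, and $\re z=1$ if $p>2$; there the bound is $C$. The point $z=0$ lies between the two lines, and \eqref{two} follows.

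\smallskip\noindent\textbf{The case $r<\infty$.}
Now apply Lemma \ref{weights} with $t=r$ and $c_R=\sup_R|g_j|$. The function $w$ is bounded and positive, and $1/w$ has polynomial growth by \eqref{slow}. So
\[
F(z)=U(w^z)
\]
and the finitely many nonzero pieces $\Delta_kF(z)$ are, at each point, entire in $z$ and bounded on vertical strips. Put $t(\beta)=r/(1+\beta)$, and fix $-1<\beta_0<\beta_1<\min(0,r-1)$. Then $t(\beta_0)$ and $t(\beta_1)$ both exceed $1$.

On the line $\re z=\beta_0$, inequality \eqref{slow} and the decay of $\kappa^{(j)}$ give $|\A_jw^z|\lesssim v_R^{\beta_0}$ on $R\in\D_j$. By \eqref{powers} and \eqref{annular},
\begin{equation}\label{left}
\|F(z)\|_{t(\beta_0)}\simeq\|SF(z)\|_{t(\beta_0)}\lesssim1,\qquad\re z=\beta_0.
\end{equation}
On the line $\re z=r/2$, we have $\|w^z\|_2\lesssim1$ and $t(r/2)=q_2$. Also, $|\A_jw^z|\lesssim\inf_RM(w^{r/2})$ on $R\in\D_j$. By \eqref{two}, and by H\"older's inequality with \eqref{annular},
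\begin{equation}\label{right}
\|F(z)\|_{q_2}\lesssim A_0^{\delta_1},\qquad\|SF(z)\|_{q_2}\lesssim1,\qquad\re z=r/2.
\end{equation}

Apply Lemma \ref{lines} to $F$, using \eqref{left} and the first bound in \eqref{right}. Since $t(\beta_1)>1$, we get
\[
\|SF(z)\|_{t(\beta_1)}\simeq\|F(z)\|_{t(\beta_1)}\lesssim A_0^{\delta_2},\qquad\re z=\beta_1.
\]
Apply the lemma once more, to $(\Delta_kF(z))_k$ on the strip $\beta_1\le\re z\le r/2$, using the second bound in \eqref{right}. At $z=0$ this gives
\[
\|U1\|_{\dot H^r}=\|SF(0)\|_r\lesssim A_0^{\delta_3}.
\]
Young's inequality completes this case.

\smallskip\noindent\textbf{The case $r=\infty$.}
Here $q_2=2$. Fix a set $\Omega$ of finite measure and $\lambda\ge2$, and let $f$ be the indicator function of $\bigcup_{R\subseteq\Omega}\lambda R$. By \eqref{two} and \eqref{enlarge},
\[
\sum_k\sum_{R\in\D_k}|R|\sup_R|\Delta_kUf|^2\lesssim\|Uf\|_2^2\lesssim A_0^{2\delta_1}\lambda^{2n}|\Omega|.
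\]
Suppose that $x\in R\subseteq\Omega$, $R\in\D_k$ and $|j-k|\le C$. Since $1-f$ vanishes on $\lambda R$, we have $|1-f(y)|\lesssim\lambda^{-1}(1+|2^j(x-y)|)$ for all $y$. The same bound then holds for $\A_j(1-f)(y)$. Consequently
\[
|\Delta_kU(1-f)(x)|\lesssim\lambda^{-1}\sum_{|j-k|\le C}g_j^*(x).
\]
Write $U1=Uf+U(1-f)$, sum over $R\subseteq\Omega$, and use \eqref{star}. We obtain
\[
\|U1\|_{BMO}\lesssim\lambda^nA_0^{\delta_1}+\lambda^{-1}.
\]
Choose $\lambda$ large in terms of $\varepsilon$, and apply Young's inequality.
\end{proof}

\begin{remark}
When $q>p$, Lemma \ref{single} and Proposition \ref{upper} give the equivalence with target $L^q$ for every $d$, without \eqref{supp}. When $d\ge2$ and $q\le p$, we have not removed \eqref{supp}: it is used to make the terms of $U(w^z)$ annular. Whether the equivalence with target $L^q$ holds for every $\varphi$ of nonzero integral in this case is left open.
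\end{remark}

\end{document}
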